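\documentclass{article}
\usepackage{amsmath,amsfonts}

\begin{document}

\title{A short proof of Veselov's theorem on Calogero-Moser-Sutherland operators and WDVV equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small {\bf Abstract.}
We give a short self-contained proof of Veselov's theorem that a product eigenfunction of a
Calogero-Moser-Sutherland type operator yields a logarithmic solution of the generalised WDVV
equations. The matrices of third derivatives are shown to commute, by means of the Laurent
expansion of a single function of one variable.}

\section*{Introduction.}

Let ${\cal A}_+$ be a finite set of non-zero, pairwise non-collinear vectors in the Euclidean space
${\bf R}^n$, with arbitrary real multiplicities $m_\alpha$. Below $\alpha$ and $\beta$ always run over
${\cal A}_+$. These data determine an operator and two functions:
$$
L=-\Delta+\sum_{\alpha}\frac{m_\alpha(m_\alpha+1)(\alpha,\alpha)}{\sin^2(\alpha,x)},
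$$
$$
\psi_0=\prod_{\alpha}\sin^{-m_\alpha}(\alpha,x),\qquad
F=\sum_{\alpha}m_\alpha(\alpha,x)^2\log(\alpha,x)^2 .
$$
For the positive roots of a reduced root system with invariant multiplicities, $L$ is the
Olshanetsky-Perelomov version of the Calogero-Moser-Sutherland operator, and $\psi_0$ is one of its
formal eigenfunctions \cite{OP}.

Write $F_i$ for the matrix with the entries $(F_i)_{pq}=\partial_i\partial_p\partial_qF$ in orthonormal
coordinates. The generalised WDVV equations of Marshakov, Mironov and Morozov \cite{MMM} are the relations
\begin{equation}
\label{wdvv}
F_iF_k^{-1}F_j=F_jF_k^{-1}F_i,\qquad i,j,k=1,\dots,n,
\end{equation}
understood wherever the inverse exists. Veselov described their logarithmic solutions by geometric
$\vee$-conditions \cite{V1}, and then proved in \cite{V2} that $F$ is a solution whenever $\psi_0$ is an
eigenfunction of $L$.

His proof starts from an identity for cotangents and has four further stages. The WDVV equations are
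rewritten in the metric $\sum m_\alpha\alpha\otimes\alpha$ and reduced to conditions on two-dimensional
planes. The cotangent identity is split over these planes, and then over series of vectors inside each
plane. The new metric is shown to be proportional to the Euclidean one for irreducible configurations.
Finally, the general case is reduced to the irreducible one. Feigin's later derivation through
trigonometric $\vee$-systems \cite[Theorem 3 and Proposition 1]{F} takes the same route. Alkadhem and
Feigin \cite{AF1} study the commutativity equations $F_iF_j=F_jF_i$, which come from supersymmetric
mechanics \cite{W}, and they too pass from the trigonometric to the rational case through series and planes.

We show that all four stages can be omitted, and obtain Veselov's result in the following form.

\medskip
{\bf Theorem.} {\it Suppose that $L\psi_0=\lambda\psi_0$ for some constant $\lambda$. Then the matrices
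$F_1,\dots,F_n$ commute. Hence $F$ satisfies the generalised WDVV equations (\ref{wdvv}), as well as
the equations $F_iG^{-1}F_j=F_jG^{-1}F_i$ for every invertible linear combination $G$ of the $F_k$.}
\medskip

The second assertion is immediate from the first, since $G^{-1}$ commutes with every matrix that commutes
with $G$. So only the commutativity has to be proved.

Two ingredients are borrowed, and are derived again below. The cotangent identity and its restriction to
hyperplanes come from \cite{V2}. Testing a commutator by its residues is the usual first step in this
subject \cite{V1,V2,FV,AF1,AF2}. The new ingredient is the Lemma of the second section, which leads
directly from the one to the other.

\section*{Residues of the commutators.}

Put $c_{\alpha\beta}=m_\alpha m_\beta(\alpha,\beta)$, and let $H_\alpha$ be the hyperplane $(\alpha,x)=0$.
By non-collinearity, the linear form $(\beta,x)$ is not identically zero on $H_\alpha$ when $\beta\ne\alpha$.

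Since $(z^2\log z^2)'''=4/z$, we have
$$
(F_i)_{pq}=4\sum_\alpha \frac{m_\alpha\,\alpha_i\alpha_p\alpha_q}{(\alpha,x)} .
$$
Multiplying the matrices and combining the terms $(\alpha,\beta)$ and $(\beta,\alpha)$, we find that the
$(p,q)$ entry of $F_iF_j-F_jF_i$ is
$$
R(x)=16\sum_{\{\alpha,\beta\}}c_{\alpha\beta}\,
\frac{(\alpha_i\beta_j-\alpha_j\beta_i)(\alpha_p\beta_q-\alpha_q\beta_p)}{(\alpha,x)(\beta,x)},
$$
where $\{\alpha,\beta\}$ runs over the unordered pairs of distinct vectors. Fix $\alpha$ and set
$u=\alpha_ie_j-\alpha_je_i$, $v=\alpha_pe_q-\alpha_qe_p$, where $e_1,\dots,e_n$ is the coordinate basis.
Both $u$ and $v$ lie in $H_\alpha$, and the two brackets in the numerator are $(\beta,u)$ and $(\beta,v)$.
Thus the restriction of $(\alpha,x)R(x)$ to $H_\alpha$ vanishes provided that
\begin{equation}
\label{res}
\sum_{\beta:\,\beta\ne\alpha}c_{\alpha\beta}\,\frac{(\beta,u)(\beta,v)}{(\beta,x)}\equiv0,
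\qquad x,u,v\in H_\alpha .
\end{equation}
If this holds for every $\alpha$, then the polynomial $R(x)\prod_\alpha(\alpha,x)$ vanishes on
$|{\cal A}_+|$ distinct hyperplanes. Its degree is at most $|{\cal A}_+|-2$, so it is zero. We have proved

\medskip
{\bf Proposition.} {\it If (\ref{res}) holds for every $\alpha\in{\cal A}_+$, then the matrices $F_i$ commute.}

\section*{A lemma on cotangents and proof of the Theorem.}

{\bf Lemma.} {\it Let $\ell_1,\dots,\ell_r$ be non-zero linear forms on a real vector space $H$,
possibly proportional to one another, and let $c_1,\dots,c_r$ be constants. If
$g(x)=\sum_s c_s\cot\ell_s(x)$ vanishes identically, then for all $u,v\in H$}
$$
\sum_s c_s\,\frac{\ell_s(u)\ell_s(v)}{\ell_s(x)}\equiv0 .
$$

Indeed, fix $x\in H$ with all $\ell_s(x)\ne0$, and consider the meromorphic function of $t\in{\bf C}$
$$
\varphi(t)=\sum_s c_s\,\frac{\ell_s(u)\ell_s(v)}{\ell_s(x)}\,\cot'\bigl(t\,\ell_s(x)\bigr),
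$$
where
$$
\cot'z=-\frac1{\sin^2z}=-\frac1{z^2}-\frac13+O(z^2).
$$
For small real $t\ne0$ we have $\varphi'(t)=(\partial_u\partial_vg)(tx)=0$, so $\varphi$ is constant.
It tends to zero as $t\to\infty$ along the imaginary axis, so $\varphi\equiv0$. But the constant term of its
Laurent series at $t=0$ is $-\frac13$ times the required sum. The Lemma follows.

\medskip
We now turn to the Schr\"odinger equation. The function $w=\log\psi_0$ satisfies
$$
\nabla w=-\sum_\alpha m_\alpha\cot(\alpha,x)\,\alpha,\qquad
\Delta w=\sum_\alpha\frac{m_\alpha(\alpha,\alpha)}{\sin^2(\alpha,x)} .
$$
Since $\psi_0^{-1}\Delta\psi_0=\Delta w+(\nabla w,\nabla w)$ and $\cot^2z=\sin^{-2}z-1$, the equation
$L\psi_0=\lambda\psi_0$ reads
$$
\sum_\alpha m_\alpha^2(\alpha,\alpha)-2\sum_{\{\alpha,\beta\}}c_{\alpha\beta}\cot(\alpha,x)\cot(\beta,x)=\lambda .
$$
This is an identity of meromorphic functions, so it holds everywhere once it holds on an open set.
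Fix $\alpha$, multiply by $(\alpha,x)$ and restrict to $H_\alpha$. As $z\cot z\to1$ when $z\to0$, the result is
\begin{equation}
\label{cot}
\sum_{\beta:\,\beta\ne\alpha}c_{\alpha\beta}\cot(\beta,x)\equiv0,\qquad x\in H_\alpha .
\end{equation}
The Lemma with $H=H_\alpha$ turns (\ref{cot}) into (\ref{res}). By the Proposition the matrices $F_i$
commute, and the Theorem is proved.

\medskip
{\bf Remark.} The proof also covers complex vectors and multiplicities, with $(\,\cdot\,,\cdot\,)$ extended
bilinearly. The only change is that in the Lemma $t$ should go to infinity along a ray on which none of the
numbers $t\,\ell_s(x)$ is real.

\medskip
Because $\partial_iF_j=\partial_jF_i$, the commutativity also gives at once the flat connection of \cite{V2}.

\medskip
{\bf Corollary.} {\it Under the assumption of the Theorem, for every constant $\kappa$ the operators
$$
\nabla_i=\partial_i-\frac{\kappa}{4}F_i
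=\partial_i-\kappa\sum_\alpha m_\alpha\frac{\alpha_i}{(\alpha,x)}\,\alpha\otimes\alpha,\qquad i=1,\dots,n,
$$
commute with each other.}

\section*{Concluding remarks.}

No non-degeneracy assumption was used in the proof of commutativity. On the other hand, the proviso that the
inverse in (\ref{wdvv}) exists is unavoidable. We have $F_kx=4Me_k$, where
$M=\sum m_\alpha\alpha\otimes\alpha$, so all the $F_k$ are singular when $M=0$, as was noted by Feigin and
Veselov \cite{FV}. This does happen under the assumption of the Theorem: take the root system $B_2$ with
multiplicity $-2$ on $e_1,e_2$ and multiplicity $1$ on $e_1\pm e_2$. The commutativity and the Corollary
remain meaningful and true in such cases.

The Lemma shows where the trigonometric form of the potential enters: through the non-zero constant
term of $\cot'z$. With $1/z$ in place of $\cot z$ this term disappears and the Lemma becomes false, as one
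sees from $\ell_2=2\ell_1$, $c_1=1$, $c_2=-2$.

\end{document}
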